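\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\Esf}{\mathcal E_{\mathrm{sf}}}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{An elementary count of two large families\\ of elliptic curves by conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shankar, Shankar and Wang found asymptotics for two families of elliptic
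curves over $\Q$ ordered by conductor. Both consist of curves with small
$j$-invariant and good reduction at $2$ and $3$. In the first the quotient of
the discriminant by the conductor is squarefree, and in the second the Szpiro
ratio is less than a fixed $\kappa<7/4$. We give a short elementary proof of
both asymptotics, for the whole range of $\kappa$. All the tail estimates come
from one construction: we write the Weierstrass cubic in a short basis of a
plane lattice and count the possible coefficients. We also correct two slips
in the leading constants.
\end{abstract}

\section{Introduction}

The conductor $C(E)$ of an elliptic curve $E$ over $\Q$ divides its minimal
discriminant $\Delta(E)$. We call $\ind(E):=|\Delta(E)|/C(E)$ the \emph{index}
of $E$. Heuristics of Brumer--McGuinness \cite{BM} and Watkins \cite{Wat}
predict that the number of curves with $C(E)<X$ is asymptotic to a constant
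times $X^{5/6}$. Fouvry--Nair--Tenenbaum \cite{FNT} gave a lower bound of this
order, and Duke--Kowalski \cite{DK} gave the upper bound $O(X^{1+\epsilon})$.
Recently, Jeong--Oh--Park \cite{JOP} deduced the prediction from the truncated
form of Vojta's conjecture, a far-reaching generalization of the $abc$
conjecture, a proof of which has been announced by OpenAI. We make no use of
that result.

Shankar, Shankar and Wang \cite{SSW} proved the predicted asymptotic for two
large families. Let $\E$ be the set of isomorphism classes of elliptic curves
over $\Q$ with good reduction at $2$ and $3$ and with
$|j(E)|<\log|\Delta(E)|$. (The absolute values are implicit in \cite{SSW}.)
Put
\[
\Esf:=\{E\in\E:\ind(E)\text{ is squarefree}\},\qquad
\E_\kappa:=\{E\in\E:|\Delta(E)|<C(E)^\kappa\}.
\]
Our purpose is to give a simple proof of their main theorem.

\begin{theorem}\label{main}
Fix $\kappa$ with $1<\kappa<7/4$, and set
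\begin{align*}
c_\infty&:=\frac{1+\sqrt3}{30\sqrt3}\,
\frac{\Gamma(1/2)\Gamma(1/6)}{\Gamma(2/3)},\\
\lambda_p&:=\Bigl(1-\frac1p\Bigr)
\Bigl(1+\frac1{p^{5/3}}+\frac1{p^{11/6}}\Bigr)
+\frac1p\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac1{p^{1/6}}\Bigr)^{-1}
\Bigl(1+\frac2p-\frac2{p^{3/2}}-\frac1{p^{11/6}}\Bigr).
\end{align*}
Then, as $X\to\infty$,
\begin{align*}
\#\{E\in\Esf:C(E)<X\}&\sim c_\infty\prod_{p\ge5}
\Bigl(1+\frac1{p^{7/6}}-\frac1{p^2}-\frac1{p^{13/6}}\Bigr)\cdot X^{5/6},\\
\#\{E\in\E_\kappa:C(E)<X\}&\sim c_\infty\prod_{p\ge5}\lambda_p\cdot X^{5/6}.
\end{align*}
\end{theorem}

This is \cite[Theorem 1.1]{SSW}, with the same families and the same range of
$\kappa$. The constants differ from those printed in the April 2019 version,
to which all our references point, because of two arithmetic slips there.
First, that version has $60\sqrt3$ in place of $30\sqrt3$. The penultimate
line of the last display of \cite[\S7.1]{SSW} does evaluate to our constant,
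which is also $\frac12\cdot\frac23$ times the archimedean constant of
\cite{BM}. Second, our $\lambda_p$ is what one obtains by summing the
densities in \cite[Table 2]{SSW} with their weights; the printed Euler factor
differs from it by a quantity of order $p^{-17/6}$. Both constants are
computed in full below. The separate theorem of \cite{SSW} on $2$-Selmer
groups is not treated here.

The difficulty in Theorem \ref{main} is to show that few curves have large
index. Let $\PP$ be the set of polynomials $f=x^3+Ax+B\in\Z[x]$ with
$D(f):=4A^3+27B^2\ne0$, and put $H(f):=\max\{|A|^3,B^2\}$. For a prime
$p\ge5$, let $e_p$ be $0$ if $p\nmid D(f)$, be $2$ if $p$ divides both $A$ and
$B$, and be $1$ otherwise. Define
\[
C(f):=\prod_{p\ge5}p^{e_p},\qquad
\ind(f):=\prod_{p\ge5}p^{\ord_pD(f)-e_p}.
\]
We call $f$ \emph{twist-minimal} if no prime $p\geq5$ satisfies both
$p^2\mid A$ and $p^3\mid B$. Writing $\rad(n)$ for the product of the primes
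dividing $n$, we prove the following uniformity estimates.

\begin{theorem}\label{unif}
For $Y,N\ge1$, we have
\begin{align}
\#\{f\in\PP:H(f)\le Y,\ \rad(\ind(f))\ge N\}
&\ll_\epsilon \frac{Y^{5/6+\epsilon}}{N},\label{unif1}\\
\#\{f\in\PP\text{ twist-minimal}:H(f)\le Y,\ \ind(f)\ge N\}
&\ll_\epsilon \frac{Y^{5/6+\epsilon}}{N}
+\frac{Y^{7/12+\epsilon}}{N^{1/4}}.\label{unif2}
\end{align}
\end{theorem}

A curve in $\E$ of conductor $X$ and index $N$ has height about $NX$. For
$Y=NX$, the last term of \eqref{unif2} is smaller than $X^{5/6}$ as long as
$N$ is below $X^{3/4}$. This accounts for the number $7/4$.

We now outline the argument and its relation to earlier work. The tail
estimates of \cite{SSW} rest on three separate methods: Fourier transforms of
Kodaira types together with Poisson summation (\S3 there), a count of cubic
fields with skewed rings of integers (\S4), and a count of
$\mathrm{PGL}_2(\Z)$-orbits of reducible binary quartic forms (\S5). We use a
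single construction instead. If $f$ has large index, then it has a double root
$r$ to a large modulus $q$. On the lattice $u\equiv rv\pmod q$, the cubic form
$F=q^{-2}(u^3+Auv^2+Bv^3)$ and the linear form $L=v$ are integral. In a short
basis they have small coefficients, and they still determine $f$. We count the
pairs $(L,F)$ in two ways. When $q$ is fixed, two cubic forms with the same
$L$ differ by $L$ times a small quadratic form; this observation replaces all
the Fourier analysis. When $q$ varies, we choose the coefficients of $F$ one
at a time; this replaces both the count of fields and the count of orbits.

Several ideas are taken from \cite{SSW}. The form $F$ appears there, and $LF$
is equivalent to their reducible quartic. Our two counts are counterparts of
their Theorems 3.1 and 5.1. The first is somewhat weaker than theirs, but is
enough. Playing two such counts against each other, and the final sieve over
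the index, follow their \S6.2 and \S7.2. The elimination of the last
coefficient in \S\ref{varying} is the idea behind Ekedahl's sieve
\cite{Eke,Bha}, which they also use. Attaching binary forms to solutions of
$y^2=x^3+k$ goes back to Mordell \cite{Mor}. For the archimedean problem of
small values of $x^3-y^2$, lattice reduction was used by Elkies \cite{Elk},
and continued fractions by Chan--Koymans \cite{CK}.

In \S2 we make the local computations. In \S3 we construct and count the pairs
$(L,F)$. We deduce Theorem \ref{unif} and the tail estimate for curves in \S4,
and we prove Theorem \ref{main} in \S5. We quote only standard facts on
minimal Weierstrass equations, the divisor bound, the bound for the shortest
vector of a plane lattice, and Davenport's lattice point lemma in the plane.
Implied constants may depend on $\epsilon$, $\delta$ and $\kappa$, and the
arbitrarily small number $\epsilon>0$ may change from line to line.

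\section{Local properties of the index}

In this section we pass from curves to polynomials, compute the $p$-adic
distribution of the index, and show that a large index produces a double root
to a large modulus.

\subsection{Weierstrass equations}\label{weier}

We call $(A,B)$ \emph{minimal at} a prime $p\ge5$ unless $p^4\mid A$ and
$p^6\mid B$, and \emph{minimal} if this holds for all $p\ge5$. An integral
Weierstrass equation $[a_1,a_2,a_3,a_4,a_6]$ is \emph{reduced} if
$a_1,a_3\in\{0,1\}$ and $a_2\in\{-1,0,1\}$. Every elliptic curve over $\Q$ has
exactly one reduced global minimal equation. A reduced equation is determined
by its invariants $c_4$ and $c_6$, since $b_2\equiv-c_6\pmod{12}$. For these
facts and the notation, see \cite[\S\S3.1--3.2]{Cre}.

Let $\WW$ be the set of pairs $(A,B)=(-27c_4,-54c_6)$ arising from reduced
equations with discriminant prime to $6$. We identify $(A,B)$ with
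$f=x^3+Ax+B$. The curves $E$ with good reduction at $2$ and $3$ then
correspond bijectively to the minimal $f\in\WW$, and
\begin{equation}\label{dict}
\Delta(E)=-\frac{D(f)}{2^83^{12}},\qquad j(E)=-\frac{A^3}{27^3\Delta(E)},
\qquad C(E)=C(f),\qquad \ind(E)=\ind(f).
\end{equation}
In particular,
\begin{equation}\label{height}
H(f)\ll|\Delta(E)|\,(1+|j(E)|).
\end{equation}

\begin{lemma}\label{W}
The set $\WW$ is a union of residue classes modulo $6^{12}$, and has density
$4\cdot6^{-10}$ in $\Z^2$.
\end{lemma}

\begin{proof}
For each of the twelve triples $(a_1,a_2,a_3)$, the map
$(a_4,a_6)\mapsto(A,B)$ is affine with determinant $6^4\cdot6^6$, and
$\Delta\bmod6$ depends only on $(a_4,a_6)\bmod6$. Modulo $2$, we have
$\Delta\equiv a_3$ if $a_1=0$, while $\Delta$ has degree one in $a_6$ if
$a_1=1$. Modulo $3$, we have $\Delta\equiv(2a_4+a_1a_3)^3$ if $3\mid b_2$,
while $\Delta$ has degree one in $a_6$ otherwise. Hence the density is
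$12\cdot6^{-10}\cdot\frac12\cdot\frac23$.
\end{proof}

\subsection{The density of pairs with given index}

Fix $p\ge5$. The exponents $e_p$ and $\ord_p\ind$ make sense for
$(A,B)\in\Z_p^2$ with $D\neq0$. Let $\rho_p(k)$ be the measure of the set of
pairs that are minimal at $p$ and have $\ord_p\ind=k$. These densities are
known (see \cite{Wat,SSW,Cow}), and the computation is short.

The pairs that do not satisfy both $p^2\mid A$ and $p^3\mid B$ fall into the
following cases.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|l|}
\hline
Condition & $\ord_pD$ & $\ord_p\ind$ & Measure\\
\hline
$p\nmid D$ & $0$ & $0$ & $1-1/p$\\
$p\nmid A,\ p^i\parallel D\ \ (i\ge1)$ & $i$ & $i-1$ & $(1-1/p)^2p^{-i}$\\
$p\mid A,\ p\parallel B$ & $2$ & $0$ & $(1-1/p)p^{-2}$\\
$p\parallel A,\ p^2\mid B$ & $3$ & $1$ & $(1-1/p)p^{-3}$\\
$p^2\mid A,\ p^2\parallel B$ & $4$ & $2$ & $(1-1/p)p^{-4}$\\
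\hline
\end{tabular}
\end{center}
The last three rows are immediate. For the first two, the zeros of $D$ in
$\F_p^2$ are the $p$ points $(-3r^2,2r^3)$. Above each nonzero one,
$\partial D/\partial B$ is a unit, so $D$ is uniformly distributed in $p\Z_p$.

The remaining minimal pairs are the images of those in the table under
$(A,B)\mapsto(p^2A,p^3B)$. This map multiplies measures by $p^{-5}$, and it
takes a pair with $\ord_pD=i$ to a pair with $\ord_p\ind=i+4$. It follows that
\begin{equation}\label{rho}
\rho_p(0)=1-p^{-2},\qquad \rho_p(1)=p^{-2}-p^{-3},\qquad
\rho_p(k)\ll p^{-k-1}\quad(k\ge1).
\end{equation}
With $z=p^{-1/6}$, the table and its image give
\begin{equation}\label{euler}
\begin{split}
\sum_{k\ge0}p^{5k/6}\rho_p(k)
={}&(1-z^6)\Bigl(1+\frac{(1-z^6)z^6}{1-z}+z^{12}+z^{13}+z^{14}\Bigr)\\
&+z^{10}(1-z^6)\Bigl(1+\frac{(1-z^6)z}{1-z}+z^2+z^3+z^4\Bigr)\\
={}&(1-z^6)\Bigl(1+z^{10}+z^{11}
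+\frac{z^6+2z^{12}-2z^{15}-z^{17}}{1-z}\Bigr)=\lambda_p.
\end{split}
\end{equation}
We also note that for every $f\in\PP$, minimal or not,
\begin{equation}\label{pind}
p\mid\ind(f)\iff(p\nmid A\text{ and }p^2\mid D)\ \text{ or }\
(p\mid A\text{ and }p^2\mid B).
\end{equation}
This is a condition modulo $p^2$, of density $1-\rho_p(0)=p^{-2}$.

\subsection{Double roots}

Let $q$ be a positive integer and let $m$ be an odd squarefree divisor of $q$.
We say that $f\in\PP$ \emph{has type} $(q,m)$ if there are integers
$r,\alpha,\beta$ with
\begin{equation}\label{type}
f'(r)=q\alpha,\qquad f(r)=q^2\beta,\qquad \alpha^2\equiv12r\beta\pmod m.
\end{equation}
A polynomial may have several types. Writing $f(u,v)=u^3+Auv^2+Bv^3$, we have
\begin{equation}\label{F0}
F_0(x,y):=q^{-2}f(qx+ry,y)=qx^3+y\,(3rx^2+\alpha xy+\beta y^2).
\end{equation}
So \eqref{type} says that $F_0$ is integral and that, modulo $m$, it is $y$
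times a quadratic form of discriminant zero. This property is preserved by
$x\mapsto x+y$, so we may always take $0\le r<q$. Moreover
$\disc F_0=-D(f)/q^2$ is a nonzero integer, whence $q\ll H(f)^{1/2}$.

\begin{lemma}\label{types}
Let $f\in\PP$ have index $n$. Then $f$ has type $(\rad(n),1)$. If $f$ is
twist-minimal, then it also has type $(q,m)$, where $n\rad(n)=q^2m$ with $m$
squarefree.
\end{lemma}

\begin{proof}
In both cases every prime factor of $q^2m$ occurs at least twice, so $m\mid q$.
We need an integer $r$ with $q\mid f'(r)$, $q^2\mid f(r)$ and
$q^2m\mid f'(r)^2-12rf(r)$. By the Chinese remainder theorem, it suffices to
find $r\in\Z_p$ for each $p\mid n$. Let $p^i\parallel q^2m$.

If $p\nmid A$, then $p^i\mid D$. We take $r=-3B/(2A)$, for which
$f'(r)=D/(4A^2)$ and $f(r)=-BD/(8A^3)$ are both divisible by $p^i$.

If $p\mid A$, then $p^2\mid B$ by \eqref{pind}, and we take $r=0$. This works
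when $i=2$. By the table, the only other possibility is that $i=3$ and
$p^2\mid A$, and it works then too.
\end{proof}

\section{Cubic polynomials with a double root to a large modulus}

Fix $T\ge2$, and let $\PP(T)$ be the set of $f\in\PP$ with $|A|\le T^2$ and
$|B|\le T^3$. This section is devoted to the following result.

\begin{theorem}\label{count}
{\rm(a)} For each $(q,m)$, the number of $f\in\PP(T)$ of type $(q,m)$ is
\[
\ll T^\epsilon\Bigl(\frac{T^5}{q^2m}+\frac{qm^2}{T}\Bigr).
\]
{\rm(b)} For $Q,M\ge1$, the number of $f\in\PP(T)$ having some type $(q,m)$
with $Q\le q<2Q$ and $m\ge M$ is
\[
\ll T^\epsilon\Bigl(\frac{T^5}{QM}+\frac{T^{7/2}}{Q^{1/2}}\Bigr).
\]
\end{theorem}

We dispose of small $q$ in \S\ref{small}, construct the pairs $(L,F)$ in
\S\ref{pairs}, and count them in \S\ref{fixed} and \S\ref{varying}. In part
(a) we set $Q=q$. In both parts we may assume that $Q\ll T^3$.

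\subsection{Small moduli}\label{small}

Suppose that $q<4T$. The triple $(r,\alpha,\beta)$ determines $f$, and it
satisfies $0\le r<q$, $\alpha\ll T^2/q$ and $\beta\ll T^3/q^2$. Given $r$ and
$\beta$, the congruence in \eqref{type} confines $\alpha$ to $O(T^\epsilon)$
classes modulo the squarefree number $m$. Since $qm\le q^2\ll T^2$, the number
of $f\in\PP(T)$ of type $(q,m)$ is
\[
\ll q\cdot\frac{T^3}{q^2}\cdot\frac{T^{2+\epsilon}}{qm}
=\frac{T^{5+\epsilon}}{q^2m}.
\]
When $Q\le2T$ this proves (a), and (b) follows on summing over $q$ and the
divisors $m\geq M$ of $q$. From now on we assume that $Q>2T$.

\subsection{Passing to pairs of binary forms}\label{pairs}

Put
\[
V:=(Q/T)^{1/2},\qquad S:=(T^3/Q)^{1/2}.
\]
For $s\ge1$ and a real binary form $G$, let $|G|_s$ be the largest absolute
value of a coefficient of $G(sx,y/s)$. For forms of bounded degree we have
\begin{equation}\label{mult}
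|G_1G_2|_s\asymp|G_1|_s\,|G_2|_s,
\end{equation}
uniformly in $s$. Indeed, the substitution reduces this to $s=1$, where it
follows from compactness.

\begin{lemma}\label{encode}
Let $f\in\PP(T)$ have type $(q,m)$, with $Q\le q<2Q$. We can attach to $f$ a
number $s\in\{1,2,4,\dots\}$ and at least $s^2$ pairs $(L,F)$, where
$L=v_1x+v_2y$ is a primitive integral linear form with $v_1\ne0$ and $F$ is an
integral binary cubic form with nonzero discriminant, such that:
\begin{enumerate}
\item[\rm(i)] $|L|_s\asymp V$ and $|F|_s\ll S$;
\item[\rm(ii)] $F(v_2,-v_1)=q$;
\item[\rm(iii)] $F\equiv LG\pmod m$ for an integral quadratic form $G$ with
$m\mid\disc G$;
\item[\rm(iv)] the pair $(L,F)$ determines $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice with basis $(q,0)$, $(r,1)$. With respect to the
Euclidean norm $\|(u,v)\|=(u^2+T^2v^2)^{1/2}$ it has covolume $qT$. So a
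shortest nonzero vector $w_1=(u_1,v_1)$ satisfies $\|w_1\|^2\le2qT<q^2$. The
vectors of $\Lambda$ with $v=0$ are multiples of $(q,0)$, and therefore
$v_1\neq0$. Since $2qT<4QT=(2TV)^2$, there is a power of two $s\ge1$ with
\[
TV/s<\|w_1\|\le2TV/s.
\]
The vectors $w_2=(u_2,v_2)\in\Lambda$ with $u_1v_2-u_2v_1=q$ complete $w_1$ to
a basis. They are spaced $\|w_1\|$ apart on a line whose distance from the
origin is $qT/\|w_1\|\le2TVs$. Hence at least $s^2$ of them satisfy
$\|w_2\|\ll TVs$. For each of these, set
\[
U:=u_1x+u_2y,\qquad L:=v_1x+v_2y,\qquad F:=q^{-2}(U^3+AUL^2+BL^3).
\]
Different $w_2$ give different $L$, because $v_1\ne0$.

The pair $(L,F)$ is obtained from the pair $(y,F_0)$ of \eqref{F0} by a
substitution in $\mathrm{SL}_2(\Z)$. Thus $L$ is primitive, $F$ is integral
with nonzero discriminant, and (iii) holds.

By construction $|U|_s\ll TV$ and $|L|_s\ll V$, so
$|F|_s\ll(TV)^3/Q^2=S$. Also $TV^2\le q\le2|U|_s|L|_s$, which gives
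$|L|_s\gg V$. This proves (i). At the point $(v_2,-v_1)$ we have $U=q$ and
$L=0$, which proves (ii).

Finally, suppose that $(\tilde f,\tilde U)$ leads to the same pair as $(f,U)$.
By (ii) the value of $q$ is the same, so $\tilde U-U$ vanishes at
$(v_2,-v_1)$. Hence $\tilde U=U+tL$ for some $t\in\Q$, and
$\tilde f(x+t)=f(x)$. Neither $f$ nor $\tilde f$ has an $x^2$-term, so $t=0$
and $\tilde f=f$.
\end{proof}

By (i) we have
\begin{equation}\label{Lbox}
1\le|v_1|\ll V/s,\qquad v_2\ll Vs.
\end{equation}
So $s$ takes $O(\log T)$ values, and for each of them there are $O(V^2)$ forms
$L$. To prove Theorem \ref{count}, it is therefore enough to fix $s$, count
the pairs $(L,F)$ that occur, and divide by $s^2$.

\subsection{The count for a fixed modulus}\label{fixed}

\begin{proof}[Proof of Theorem \ref{count}(a)]
Fix $L$, and fix one form $F\equiv LG\pmod m$ that occurs with it. Let
$\tilde F$ be any form that occurs with $L$. By (ii), $\tilde F-F$ vanishes at
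$(v_2,-v_1)$. Since $L$ is primitive, we get
\[
\tilde F=F+LP
\]
for an integral quadratic form $P$. By (i) and \eqref{mult}, we have
$|P|_s\ll S/V=T^2/q$.

For each $p\mid m$, the form $L$ is nonzero modulo $p$, so (iii) for
$\tilde F$ gives $p\mid\disc(G+P)$. There are exactly $p^2$ binary quadratic
forms of discriminant zero over $\F_p$. Hence $P$ lies in one of $m^2$ classes
modulo $m$. With $K:=T^2/(qm)$, the number of possible $P$ is therefore
\[
\ll m^2(1+K/s^2)(1+K)(1+Ks^2)\ll s^2m^2(1+K^3).
\]
We multiply by the number $O(V^2)=O(q/T)$ of forms $L$ and divide by $s^2$.
The result is $O(qm^2/T+T^5/(q^2m))$.
\end{proof}

\subsection{The count for a varying modulus}\label{varying}

\begin{proof}[Proof of Theorem \ref{count}(b)]
Write $F=ax^3+bx^2y+cxy^2+dy^3$. By (i),
\begin{equation}\label{Fbox}
a,b\ll S/s,\qquad c\ll Ss,\qquad d\ll Ss^3.
\end{equation}
Since $\disc F\ne0$, we have $(a,b)\ne(0,0)$, and in particular $S/s\gg1$.
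With $G=g_0x^2+g_1xy+g_2y^2$, condition (iii) says that, modulo $m$,
\begin{equation}\label{cong}
a\equiv v_1g_0,\quad b\equiv v_1g_1+v_2g_0,\quad c\equiv v_1g_2+v_2g_1,\quad
d\equiv v_2g_2,\quad g_1^2\equiv4g_0g_2.
\end{equation}
We draw two consequences. First, $m$ divides
\[
\Phi:=(b^2-4ac)v_1^2+2abv_1v_2-3a^2v_2^2,
\]
because substituting \eqref{cong} gives $\Phi\equiv v_1^4(g_1^2-4g_0g_2)$.
Note that $\Phi$ does not involve $d$.

Second, put $h:=\gcd(a,b,v_1)$. Then $(L,a,b,c)$ determines $d$ modulo every
prime $p\mid m$ with $p\nmid h$. Indeed, if $p\nmid v_1$, the first three
congruences determine $g_0,g_1,g_2$ modulo $p$. If $p\mid v_1$, then $p\mid a$
and so $p\nmid b$. In this case $v_2$ and $g_0$ are units modulo $p$, the
second and third congruences determine $g_0$ and $g_1$, and the last
determines $g_2$.

Consider the pairs with $\Phi=0$. They have $a\ne0$, since otherwise
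$\Phi=b^2v_1^2\ne0$. So $c$ is determined by $(L,a,b)$, and the number of
these pairs is
\[
\ll V^2\cdot(S/s)^2\cdot Ss^3\le s^2S^3V^2.
\]

Now consider the pairs with $\Phi\ne0$ and a given value of $h$. As $v_1\ne0$
and $(a,b)\ne(0,0)$, the bounds \eqref{Lbox} and \eqref{Fbox} leave
$O(S^2V/(sh)^3)$ choices for $(a,b,v_1)$. There are $O(SVs^2)$ choices for
$(c,v_2)$. These data determine $\Phi$, which is $T^{O(1)}$ in size, so there
are $O(T^\epsilon)$ choices for its divisor $m\ge M$. Then $d$ is known modulo
$m/\gcd(m,h)\ge M/h$, which leaves $O(1+hSs^3/M)$ choices. The total is
\[
\ll T^\epsilon\sum_{h\ge1}\frac{S^3V^2}{sh^3}\Bigl(1+\frac{hSs^3}{M}\Bigr)
\ll T^\epsilon s^2\Bigl(S^3V^2+\frac{S^4V^2}{M}\Bigr).
\]
We divide by $s^2$, and note that $S^3V^2=T^{7/2}/Q^{1/2}$ and $S^4V^2=T^5/Q$.
\end{proof}

\section{Tail estimates}

We first prove Theorem \ref{unif}. We then deduce the following bound for
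curves ordered by conductor.

\begin{theorem}\label{tail}
Let $1<\kappa<7/4$ and $0<\delta\le1/100$. There is a $\theta>0$ such that
\[
\#\{E\in\Esf\cup\E_\kappa:C(E)<X,\ \ind(E)>X^\delta\}\ll X^{5/6-\theta}.
\]
\end{theorem}

\subsection{Polynomials of bounded height}

\begin{proof}[Proof of Theorem \ref{unif}]
Put $T=2Y^{1/6}$. By Lemma \ref{types}, every $f$ has type
$(\rad(\ind(f)),1)$. We apply Theorem \ref{count}(b) with $M=1$. Since
$Q\ll T^3$, the bound there is $O(T^{5+\epsilon}/Q)$. Summing over
$Q=N,2N,4N,\dots$ gives \eqref{unif1}.

For \eqref{unif2}, let $n=\ind(f)$ and write $n\rad(n)=q^2m$ as in Lemma
\ref{types}. At the cost of a factor $O(\log^3T)$, we may restrict to
$N\le n<2N$, $Q\le q<2Q$ and $M\le m<2M$. Then $\rad(n)\ll Q^2M/N$. The number
of $n<2N$ with a given radical $k$ is at most
$(2N)^\epsilon\prod_{p\mid k}(p^\epsilon-1)^{-1}\ll N^\epsilon$, and we may
assume that $N\ll T^6$. Hence there are $O(T^\epsilon Q^2M/N)$ possibilities
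for $n$, and so for $(q,m)$. Also $m\le\rad(n)$ gives $n\le q^2$, so that
$Q\gg N^{1/2}$. The two parts of Theorem \ref{count} now bound the number of
$f$ by
\[
\ll T^\epsilon\Bigl(\frac{T^5}{N}+\frac{(QM)^3}{NT}\Bigr)
\qquad\text{and}\qquad
\ll T^\epsilon\Bigl(\frac{T^5}{QM}+\frac{T^{7/2}}{N^{1/4}}\Bigr),
\]
respectively. We use the first bound if $QM\le T^{3/2}N^{1/4}$ and the second
otherwise. In both cases we obtain
$O(T^{5+\epsilon}/N+T^{7/2+\epsilon}/N^{1/4})$, which is \eqref{unif2}.
\end{proof}

\subsection{Curves of bounded conductor}

\begin{proof}[Proof of Theorem \ref{tail}]
Let $f$ be the polynomial attached to $E$ in \S\ref{weier}. A squarefree index
divides the conductor, so $|\Delta(E)|<X^2$ in both families. By
\eqref{height}, we have $H(f)\ll|\Delta(E)|\log X$.

By \eqref{unif1}, the number of $E\in\Esf$ with $C(E)<X$ and $N\le\ind(E)<2N$
is
\[
\ll X^\epsilon(NX)^{5/6}/N=X^{5/6+\epsilon}N^{-1/6}.
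\]
Summing over dyadic $N\ge X^\delta$ settles this family.

For $E\in\E_\kappa$ we must first remove a quadratic twist. Let $t$ be the
product of the primes $p\ge5$ with $p^2\mid A$ and $p^3\mid B$. Since $f$ is
minimal, $f_*:=x^3+t^{-2}Ax+t^{-3}B$ is twist-minimal. Put $C_*=C(f_*)$ and
$n_*=\ind(f_*)$. Write $t=t_0t_1t_2$, where $t_i$ is the product of the
$p\mid t$ with $\ord_pC_*=2-i$. Then
\[
C(E)=t_1t_2^2\,C_*,\qquad |\Delta(E)|=t^6n_*C_*,\qquad
H(f_*)\ll n_*C_*\log X.
\]
From $t^6n_*C_*<C(E)^\kappa\le(t^2C_*)^\kappa$ we get $n_*<C_*^{\kappa-1}$.

We restrict to one of the $O(\log^2X)$ dyadic ranges $Z\le C_*<2Z$,
$N\le n_*<2N$, where $1\le Z\le X$ and $1\le N\ll Z^{\kappa-1}$. Since
$t_0t_1\mid C_*$ and $t_2^2\le X/Z$, each $f_*$ arises from
$O(X^\epsilon(X/Z)^{1/2})$ curves $E$. Put $\gamma=(7/4-\kappa)/3$, so that
$0<\gamma<1/4$. By \eqref{unif2}, the range contributes
\[
\ll X^\epsilon\Bigl(\frac XZ\Bigr)^{1/2}
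\bigl(Z^{5/6}N^{-1/6}+Z^{7/12}N^{1/3}\bigr)
\ll X^{5/6+\epsilon}\Bigl(\Bigl(\frac ZX\Bigr)^{1/3}N^{-1/6}
+X^{-\gamma}\Bigr).
\]
Let $\eta=\delta/19$. This bound saves a fixed power of $X$ unless
$Z>X^{1-\eta}$ and $N<X^\eta$.

In that remaining case $t_1t_2<X^\eta$, and so
$X^{19\eta}<\ind(E)\le t^6n_*\ll t_0^6X^{7\eta}$. Thus $t_0\gg X^{2\eta}$. Now
$t_0$ divides both $t^{-2}A$ and $t^{-3}B$, and
$H(f_*)\ll Y:=X^{1+\eta}\log X$. There are $O(Y^{1/2})$ such $f_*$ with
$AB=0$, and $O(Y^{5/6}/t_0^2)$ with $AB\neq0$ for each $t_0$. So the range
contributes
\[
\ll X^{\eta/2+\epsilon}\bigl(Y^{1/2}+Y^{5/6}X^{-2\eta}\bigr)
\ll X^{5/6-2\eta/3+\epsilon}.\qedhere
\]
\end{proof}

\section{Asymptotics for the two families}

It remains to count curves of small index. For $n$ prime to $6$, put
$\rho(n):=\prod_{p\ge5}\rho_p(\ord_pn)$. We prove the following result, and
then combine it with Theorem \ref{tail}.

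\begin{proposition}\label{fixedindex}
Let $0<\delta\le1/100$. Uniformly for $n\le X^\delta$ prime to $6$, we have
\[
\#\{E\in\E:C(E)<X,\ \ind(E)=n\}
=(c_\infty+o(1))\,\rho(n)\,(nX)^{5/6}+O(X^{5/6-7\delta/6+\epsilon}).
\]
\end{proposition}

\subsection{The archimedean density}

Define $\Delta$ and $j$ for $(A,B)\in\R^2$ by \eqref{dict}. The region
$\{0<|\Delta|<Y,\ |j|<\log|\Delta|\}$ lies between the semialgebraic regions
\[
\RR^-(Y):=\{Y^{1/2}<|\Delta|<Y,\ |j|<\tfrac12\log Y\},\qquad
\RR^+(Y):=\{0<|\Delta|<Y,\ |j|<\log Y\}.
\]
By \eqref{height}, we have $H\ll Y\log Y$ on both of them.

\begin{lemma}\label{area}
As $Y\to\infty$, we have
$4\cdot6^{-10}\Area(\RR^\pm(Y))\sim c_\infty Y^{5/6}$.
\end{lemma}

\begin{proof}
The map $(A,B)\mapsto(Y^{-1/3}A,Y^{-1/2}B)$ preserves $j$ and divides $\Delta$
by $Y$. The images of $\RR^\pm(Y)$ increase to $\{0<|\Delta|<1\}$, so
$Y^{-5/6}\Area(\RR^\pm(Y))$ tends to the area of that set. Since
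$(A,B)=(-27c_4,-54c_6)$ and $1728\Delta=c_4^3-c_6^2$, this area is
$27\cdot54\cdot1728^{5/6}J$, where $J$ is the area of $\{|x^3-y^2|<1\}$.
Taking $x$ and $x^3-y^2$ as coordinates, and writing $\mathrm B$ for the beta
function, we find
\[
J=\frac65\Bigl(\int_1^\infty\frac{dx}{\sqrt{x^3-1}}
+\int_{-1}^\infty\frac{dx}{\sqrt{x^3+1}}\Bigr)
=\frac25\Bigl(\mathrm B(\tfrac12,\tfrac16)+\mathrm B(\tfrac12,\tfrac13)
+\mathrm B(\tfrac13,\tfrac16)\Bigr).
\]
By the reflection formula, the last two beta values are $1/\sqrt3$ and
$2/\sqrt3$ times the first. So
$J=\frac25(1+\sqrt3)\Gamma(1/2)\Gamma(1/6)/\Gamma(2/3)$. Finally,
$4\cdot6^{-10}\cdot27\cdot54\cdot1728^{5/6}=1/(12\sqrt3)$, and
$J/(12\sqrt3)=c_\infty$.
\end{proof}

We use Davenport's lemma \cite{Dav} in the following form. If a plane region
is defined by boundedly many polynomial inequalities of bounded degree and
lies in a square of side $W\ge1$, then the number of integer points in it is
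its area plus $O(W)$. After rescaling, this shows that each residue class of
$\Z^2$ modulo $\ell$ has
\begin{equation}\label{dav}
\ell^{-2}\Area(\RR^\pm(Y))+O(Y^{1/2+\epsilon})
\end{equation}
points in $\RR^\pm(Y)$, uniformly in $\ell$.

\subsection{Sieving for the index}

\begin{proof}[Proof of Proposition \ref{fixedindex}]
Put $Y=nX$. For curves of index $n$, the condition $C(E)<X$ means
$|\Delta(E)|<Y$. So it suffices to prove the stated formula for the number of
minimal $f\in\WW\cap\RR$ of index $n$, where $\RR$ is either of the regions
$\RR^\pm(Y)$.

Let $\WW_n$ be the set of $f\in\WW$ which, at each $p\mid n$, are minimal and
satisfy $\ord_p\ind(f)=\ord_pn$. These are conditions modulo $n^6$. If $f$ is
not minimal at $p$, then $p\mid\ind(f)$. Hence the number we want is
\[
\sum_{\gcd(k,6n)=1}\mu(k)\,\#\{f\in\WW_n\cap\RR:k\mid\ind(f)\}.
\]
By \eqref{unif1} and the divisor bound, the terms with $k>X^{2\delta}$
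contribute $O(Y^{5/6+\epsilon}X^{-2\delta})$ in total.

For squarefree $k\le X^{2\delta}$, the conditions on $f$ are congruences
modulo $\ell=6^{12}n^6k^2\ll X^{10\delta}$. By Lemma \ref{W}, \eqref{pind} and
\eqref{dav}, the cardinality in the $k$th term is
\[
4\cdot6^{-10}\Area(\RR)\,k^{-2}\prod_{p\mid n}\rho_p(\ord_pn)
+O(X^{20\delta}Y^{1/2+\epsilon}).
\]
These errors add up to $O(X^{22\delta}Y^{1/2+\epsilon})=O(X^{3/4})$. Extending
the sum of the main terms to all $k$ costs $O(Y^{5/6}X^{-2\delta})$. Since
$\rho_p(0)=1-p^{-2}$, the completed sum equals
$4\cdot6^{-10}\Area(\RR)\rho(n)$. The proposition now follows from Lemma
\ref{area} and the bounds $X\le Y\le X^{1+\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta=(\kappa-1)/100$. By Theorem \ref{tail}, in both families we may
restrict to curves with $\ind(E)\le X^\delta$. If such a curve lies in $\E$
but not in $\E_\kappa$, then $C(E)^{\kappa-1}\le\ind(E)\le X^\delta$, and so
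$|\Delta(E)|\le X^{1/50}$. By \eqref{height} there are only $O(X^{1/50})$ of
these curves.

Up to $o(X^{5/6})$, the two counts are therefore obtained by summing
Proposition \ref{fixedindex} over the $n\le X^\delta$ prime to $6$: over
squarefree $n$ for $\Esf$, and over all $n$ for $\E_\kappa$. The error terms
add up to $O(X^{5/6-\delta/6+\epsilon})$. By \eqref{rho}, the series
$\sum_nn^{5/6}\rho(n)$ converges. Hence the two counts are asymptotic to
\[
c_\infty X^{5/6}\prod_{p\ge5}\bigl(\rho_p(0)+p^{5/6}\rho_p(1)\bigr)
\qquad\text{and}\qquad
c_\infty X^{5/6}\prod_{p\ge5}\sum_{k\ge0}p^{5k/6}\rho_p(k),
\]
respectively. By \eqref{rho} and \eqref{euler}, these are the expressions in
the theorem.
\end{proof}

\end{document}
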